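\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\fdd}{~\overset{{\rm f.d.d.}}\longrightarrow~}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On intermediate levels of the nested occupancy scheme generated by stick-breaking: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Split a unit mass by stick-breaking, split every piece again in the same way, and so on. Regard the pieces as nested boxes and throw $n$ balls into them. For a uniformly distributed stick-breaking factor, Buraczewski, Dovgay and Iksanov proved a multidimensional central limit theorem for the numbers of occupied boxes in the generations $\lfloor j_nu\rfloor$, $u>0$, where $j_n\to\infty$ and $j_n=o(\log n)$. We give a short proof. An elementary inequality compares the number of occupied boxes with a sum over the points of a Poisson process, and the characteristic function of that sum is explicit.

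With two more lemmas the argument applies to a general stick-breaking factor. It recovers the known theorems for $j_n=o((\log n)^{1/3})$ and $j_n=o((\log n)^{1/2})$ and extends them to all $j_n=o(\log n)$.
\end{abstract}

\section{Introduction}

In Karlin's occupancy scheme \cite{Karlin} balls fall independently into countably many boxes according to a fixed probability vector, and one asks how many boxes are hit by $n$ balls. If the vector is itself random, it is called a random environment. A much studied example is the Bernoulli sieve (see \cite{Gnedin} and Chapter 5 of \cite{Iksanov}), whose environment is obtained by stick-breaking:
\begin{equation}\label{stick}
P_r:=W_1\cdots W_{r-1}(1-W_r),\quad r\in\mn.
\end{equation}
Here $W_1,W_2,\ldots$ are independent and distributed as a $(0,1)$-valued random variable $W$. For $W$ uniform, the law of $(P_r)_{r\in\mn}$ is known as ${\rm GEM}(0,1)$.

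The nested scheme \cite{Bertoin, GI} repeats this subdivision inside every box. The boxes of the $k$th generation are the words $v\in\mn^k$, and we write $|v|=k$. Each word $v$ carries its own independent copy $(P_r(v))_{r\in\mn}$ of \eqref{stick}. Weights are defined by $P(\varnothing):=1$ and $P(vr):=P(v)P_r(v)$, so that they add up to one in each generation. Given the weights, $n$ balls start at $\varnothing$ and move independently down the tree, passing from $v$ to $vr$ with probability $P_r(v)$. A ball thus visits $v$ with probability $P(v)$. Let $K_n(k)$ be the number of boxes of the $k$th generation visited by at least one ball.

Fixed generations were studied by Gnedin and Iksanov \cite{GI}, and generations of order $\log n$ by Bertoin \cite{Bertoin} and by Iksanov and Mallein \cite{IM}. In between lie the intermediate generations, with $j_n\to\infty$ and $j_n=o(\log n)$. Buraczewski, Dovgay and Iksanov \cite{BDI} found Gaussian fluctuations in this whole range for uniform $W$, and in the range $j_n=o((\log n)^{1/3})$ for more general $W$. Iksanov, Marynych and Samoilenko \cite{IMS} reached $j_n=o((\log n)^{1/2})$ with a different centering. Non-Gaussian limits under heavy tails appear in \cite{IMR, BI}.

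Our aim is a simpler proof of the main theorem of \cite{BDI}. We keep the plan of that paper, which is related to the work of Iksanov and Kabluchko \cite{IK} on random recursive trees. One first replaces occupied boxes by boxes of weight at least $1/n$, and then replaces the number of the latter by its conditional mean given the first generation. The variance recursion and the computation in Lemma \ref{lem:pair} come from \cite{IK, BDI, IMS}, and the bounds for a single box in Lemma \ref{lem:box} are essentially those of \cite{BDI}.

There are two main simplifications. First, \cite{IK, BDI} iterate the variance recursion explicitly and analyze the resulting sums with Stirling's formula, while \cite{IMS} uses monotone majorants built from binomial sums. We use a bound that is expressed through the means alone and reproduces itself under convolution, so that one induction step suffices (Lemma \ref{lem:var}). Second, \cite{BDI, IMS} obtain the Gaussian limit from a functional limit theorem for perturbed random walks \cite{AIM}, convergence of moments and a truncation. We use monotonicity to pass to a Poisson process and read the limit off a characteristic function. The only result about point processes needed for the main theorem is Campbell's formula.

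\section{Main results}

Let $B$ be a standard Brownian motion and put
$$R(u):=\int_{[0,\,\infty)}e^{-uy}\,\dd B(y),\quad u>0.$$
This is a centered Gaussian process with $\E R(u)R(w)=(u+w)^{-1}$. The arrow $\overset{{\rm f.d.d.}}\longrightarrow$ stands for weak convergence of finite-dimensional distributions as $n\to\infty$. Throughout, $(j_n)_{n\in\mn}$ is a sequence of positive numbers with
$$j_n\to\infty\quad\text{and}\quad j_n=o(\log n).$$
The following is Theorem 2.1 of \cite{BDI}.

\begin{thm}\label{thm:main}
If $W$ is uniformly distributed on $(0,1)$, then
\begin{equation}\label{clt}
\Bigg(\frac{\lfloor j_n\rfloor^{1/2}(\lfloor j_nu\rfloor-1)!\,\big(K_n(\lfloor j_nu\rfloor)-(\log n)^{\lfloor j_nu\rfloor}/\lfloor j_nu\rfloor!\big)}{(\log n)^{\lfloor j_nu\rfloor-1/2}}\Bigg)_{u>0}\fdd (R(u))_{u>0}.
\end{equation}
\end{thm}

For the general case, let $V_k(s)$ be the expected number of boxes of the $k$th generation with weight at least $e^{-s}$.

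\begin{thm}\label{thm:gen}
Suppose that $\sigma^2:=\Var(\log W)\in(0,\infty)$ and $\E|\log(1-W)|<\infty$, and put $\mu:=\E|\log W|$. Then
\begin{equation}\label{cltgen}
\Bigg(\frac{\lfloor j_n\rfloor^{1/2}\big(K_n(\lfloor j_nu\rfloor)-V_{\lfloor j_nu\rfloor}(\log n)\big)}{(\sigma^2\mu^{-3}\log n)^{1/2}\,V_{\lfloor j_nu\rfloor-1}(\log n)}\Bigg)_{u>0}\fdd (R(u))_{u>0}.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $W$ be as in Theorem \ref{thm:gen}.

{\rm (a)} If $j_n=o((\log n)^{1/2})$, then $V_{\lfloor j_nu\rfloor-1}(\log n)$ in the denominator of \eqref{cltgen} may be replaced by $(\mu^{-1}\log n)^{\lfloor j_nu\rfloor-1}/(\lfloor j_nu\rfloor-1)!$.

{\rm (b)} If $j_n=o((\log n)^{1/3})$, then
$$\Bigg(\frac{\lfloor j_n\rfloor^{1/2}(\lfloor j_nu\rfloor-1)!\,\big(K_n(\lfloor j_nu\rfloor)-(\mu^{-1}\log n)^{\lfloor j_nu\rfloor}/\lfloor j_nu\rfloor!\big)}{\big(\sigma^2\mu^{-2\lfloor j_nu\rfloor-1}(\log n)^{2\lfloor j_nu\rfloor-1}\big)^{1/2}}\Bigg)_{u>0}\fdd (R(u))_{u>0}.$$
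\end{cor}

\begin{rem}
Part (a) is Theorem 2.1 of \cite{IMS}. Part (b) is Theorem 2.5 of \cite{BDI}, without its nonlattice assumption. For general $W$, the case where $j_n$ has order $(\log n)^{1/2}$ or larger was left open in both papers, and there Theorem \ref{thm:gen} appears to be new. We make no attempt to find explicit asymptotics of $V_k$ in that range; see \cite{BIMR, BIM} for results under further assumptions.
\end{rem}

\section{Estimates for a special branching random walk}\label{sec:brw}

\subsection{Results}

In this section the law of $W$ is arbitrary. For $r\in\mn$, put
$$\xi_r:=-\log W_r,\qquad \eta_r:=-\log(1-W_r),\qquad S_r:=\xi_1+\ldots+\xi_r,\qquad T_r:=S_{r-1}+\eta_r,$$
where $S_0:=0$. Thus $T_r=-\log P_r$, and we identify $(P_r)$ with $(P_r(\varnothing))$. Sums over $r$ always run through $\mn$. For $k\geq 0$ and $s\in\mr$, let
$$N_k(s):=\#\{v: |v|=k,\ -\log P(v)\leq s\}.$$
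Then $N_k(s)\leq e^s$ and $\E N_k(s)=V_k(s)$. Each $V_k$ is nondecreasing and vanishes on $(-\infty,0)$, and $V_0=1$ on $[0,\infty)$. We write $V$ for $V_1$.

Sorting the boxes by their first letter gives $N_k(s)=\sum_r N^{(r)}_{k-1}(s-T_r)$ for $k\in\mn$, where the $N_{k-1}^{(r)}$ are independent copies of $N_{k-1}$, independent of $T:=(T_r)_{r\in\mn}$. Consequently,
$$Z_k(s):=\E(N_k(s)\,|\,T)=\sum_r V_{k-1}(s-T_r)\quad\text{and}\quad V_k(s)=\int_{[0,\,s]}V_{k-1}(s-y)\,\dd V(y).$$
Call a function $g:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is nonincreasing and has bounded support. The main example is $g(x)=V_{k-1}(s-x)$, for which $\sum_r g(T_r)=Z_k(s)$.

\begin{lemma}\label{lem:box}
For $n,k\in\mn$ and $t=\log n$,
$$\E|K_n(k)-N_k(t)|\leq\int_{[0,\,\infty)}e^{-|t-s|}\,\dd V_k(s).$$
\end{lemma}

\begin{lemma}\label{lem:pair}
If $g$ is admissible and $G(x):=\E\sum_r g(x+T_r)$, then
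$$\E\Big(\sum_r g(T_r)\Big)^2\leq g(0)G(0)+2\,\E\sum_r g(S_{r-1})G(S_{r-1}).$$
\end{lemma}

\begin{lemma}\label{lem:var}
Suppose that there is a constant $A$ such that $\Var Z_k\leq A(V_{k-1}+V_k)V_{k-1}$ on $[0,\infty)$ for all $k\in\mn$. Then, on $[0,\infty)$ and for all $k\in\mn$,
$$\E(N_k-Z_k)^2\leq A(V_{k-1}+V_k)\sum_{i=0}^{k-2}V_i.$$
\end{lemma}

We prove these lemmas next and deduce Theorem \ref{thm:main} from them in Section \ref{sec:main}. Sections \ref{sec:aux} and \ref{sec:gen} concern general $W$ and play no part in the proof of Theorem \ref{thm:main}.

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:box}]
Condition on the weights and consider a box of weight $p$ in the $k$th generation. If $np<1$, then $N_k(t)$ does not count it, and it is occupied with probability $1-(1-p)^n\leq np$. If $np\geq 1$, then $N_k(t)$ counts it, and it is empty with probability $(1-p)^n\leq e^{-np}\leq 1/(np)$. In either case the bound equals $e^{-|t+\log p|}$. Sum over the boxes and take expectations.
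\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
The diagonal terms of the square contribute at most $g(0)G(0)$. The sequence $(T_q-S_r)_{q>r}$ is a copy of $T$ independent of $(T_r,S_r)$, so
$$\E\sum_{q>r}g(T_r)g(T_q)=\E g(T_r)G(S_r)\leq \E g(S_{r-1})G(S_{r-1}).$$
The inequality holds because $g$ and $G$ are nonincreasing and $T_r,S_r\geq S_{r-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
For $k=1$ both sides vanish. If the claim holds for $k$, then
$$\Var N_k=\E(N_k-Z_k)^2+\Var Z_k\leq A(V_{k-1}+V_k)\sum_{i=0}^{k-1}V_i.$$
Using conditional independence given $T$, and then $V_i(s-y)\leq V_i(s)$ in the last sum, we get
\[
\E(N_{k+1}(s)-Z_{k+1}(s))^2=\int_{[0,\,s]}\Var N_k(s-y)\,\dd V(y)\leq A(V_k(s)+V_{k+1}(s))\sum_{i=0}^{k-1}V_i(s).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $W$ be uniform. Then $\xi_r$ and $\eta_r$ are standard exponential. Hence $S_1,S_2,\ldots$ are the points of a Poisson process of unit rate, and $T_r$ has the same law as $S_r$ for each $r$. It follows that, for admissible $g$,
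\begin{equation}\label{means}
\E\sum_r g(T_r)=\E\sum_r g(S_r)=\int_0^\infty g(x)\,\dd x,\qquad \E\sum_r g(S_{r-1})=g(0)+\int_0^\infty g(x)\,\dd x.
\end{equation}
In particular, $V(s)=s$ and therefore $V_k(s)=s^k/k!$ for $s\geq 0$.

\begin{prop}\label{prop}
Let $t=\log n$ and let $j$ be an integer with $2\leq j\leq t/2$. Then
$$\E\Big|K_n(j)-\sum_r V_{j-1}(t-S_r)\Big|\leq 9V_{j-1}(t).$$
\end{prop}

\begin{proof}
We add three estimates. First, $\dd V_j(s)=V_{j-1}(s)\,\dd s$, and $V_{j-1}(t+x)\leq e^{|x|/2}V_{j-1}(t)$ for all real $x$ because $j\leq t/2$. Lemma \ref{lem:box} gives
$$\E|K_n(j)-N_j(t)|\leq V_{j-1}(t)\int_\mr e^{-|x|/2}\,\dd x=4V_{j-1}(t).$$

Second, in Lemma \ref{lem:pair} we have $G(x)=\int_x^\infty g$, so that $2\int_0^\infty gG=G(0)^2$. That lemma and \eqref{means}, applied to $gG$, yield $\Var\sum_r g(T_r)\leq 3g(0)G(0)$. In particular $\Var Z_k\leq 3V_{k-1}V_k$, and Lemma \ref{lem:var} applies with $A=3$. Since $V_{i-1}(t)/V_i(t)=i/t\leq 1/2$ for $1\leq i\leq j$,
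$$\E(N_j(t)-Z_j(t))^2\leq 3\cdot\tfrac32V_j(t)\cdot 2V_{j-2}(t)\leq \big(3V_{j-1}(t)\big)^2.$$

Third, take $g(x)=V_{j-1}(t-x)$. The sum $\sum_r g(S_{r-1})$ dominates both $\sum_r g(T_r)$ and $\sum_r g(S_r)$, and by \eqref{means} its mean exceeds the mean of each by $g(0)$. Thus
\[
\E\Big|Z_j(t)-\sum_r V_{j-1}(t-S_r)\Big|\leq 2V_{j-1}(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t:=\log n$ and $\lambda:=t/\lfloor j_n\rfloor$, so that $\lambda\to\infty$. For fixed $u>0$, write $j:=\lfloor j_nu\rfloor$ and
$$h_{n,u}(y):=\frac{V_{j-1}(t-\lambda y)}{V_{j-1}(t)}=\Big(1-\frac{y}{\lfloor j_n\rfloor}\Big)_+^{j-1},\quad y\geq 0.$$
Then $h_{n,u}(y)\to e^{-uy}$, and $h_{n,u}(y)\leq e^{-uy/2}$ for all $y\geq0$ once $n$ is large. Moreover, $\lambda\int_0^\infty h_{n,u}=V_j(t)/V_{j-1}(t)$.

The random variable on the left of \eqref{clt} equals $(K_n(j)-V_j(t))/(\lambda^{1/2}V_{j-1}(t))$. By Proposition \ref{prop}, for large $n$ its $L^1$-distance from
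$$R_n(u):=\lambda^{-1/2}\Big(\sum_r h_{n,u}(S_r/\lambda)-\lambda\int_0^\infty h_{n,u}(y)\,\dd y\Big)$$
is at most $9\lambda^{-1/2}$. So it is enough to prove that $R_n\fdd R$.

Fix $u_1,\ldots,u_\ell>0$ and $\alpha_1,\ldots,\alpha_\ell\in\mr$, and put $h_n:=\sum_k\alpha_kh_{n,u_k}$. The points $S_r/\lambda$ form a Poisson process of rate $\lambda$. Campbell's formula \cite[Section 3.2]{Kingman} therefore reads
$$\E\exp\Big(\ii\sum_k\alpha_kR_n(u_k)\Big)=\exp\int_0^\infty\lambda\Big(e^{\ii\lambda^{-1/2}h_n(y)}-1-\ii\lambda^{-1/2}h_n(y)\Big)\dd y.$$
The integrand has modulus at most $h_n(y)^2/2$ and tends to $-\frac12(\sum_k\alpha_ke^{-u_ky})^2$. By dominated convergence the right-hand side tends to
$$\exp\Big(-\frac12\sum_{k,l}\frac{\alpha_k\alpha_l}{u_k+u_l}\Big)=\E\exp\Big(\ii\sum_k\alpha_kR(u_k)\Big),$$
and the theorem follows.
\end{proof}

\section{Auxiliary tools for a general stick-breaking}\label{sec:aux}

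\subsection{Results}

From now on $W$ satisfies the assumptions of Theorem \ref{thm:gen}. Let $U(s):=\sum_r\mmp\{S_{r-1}\leq s\}$ be the renewal function. Wald's identity and Lorden's inequality \cite{Lorden}, neither of which needs a nonlattice condition, give
$$s/\mu\leq U(s)\leq s/\mu+\E\xi_1^2/\mu^2,\quad s\geq 0.$$
Since $V(s)=\E U(s-\eta_1)$, it follows with $c:=\max(\E\eta_1/\mu,\E\xi_1^2/\mu^2)$ that
\begin{equation}\label{lorden}
s/\mu-c\leq V(s)\leq U(s)\leq s/\mu+c,\quad s\geq 0.
\end{equation}
For admissible $g$, put $m(g):=\mu^{-1}\int_0^\infty g$. Each level set $\{g>z\}$ with $0<z<g(0)$ is an interval with left endpoint $0$. Applying \eqref{lorden} to these intervals and integrating over $z$, we obtain a substitute for \eqref{means}:
\begin{equation}\label{meansgen}
m(g)-cg(0)\leq\E\sum_r g(T_r)\leq\E\sum_r g(S_{r-1})\leq m(g)+cg(0).
\end{equation}

The Poisson sum of Section \ref{sec:main} is replaced by a weighted form of Wald's martingale,
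$$M(g):=\sum_r g(S_{r-1})(1-\xi_r/\mu).$$

\begin{lemma}\label{lem:one}
Let $g$ be admissible, let $G(0)=\E\sum_r g(T_r)$ and put $A:=\max(1+6c,7c^2)$. Then
$$\text{\rm (a)}\quad \Var\sum_r g(T_r)\leq A(g(0)+G(0))g(0),\qquad \text{\rm (b)}\quad \E\Big|\sum_r g(T_r)-G(0)-M(g)\Big|\leq 4cg(0).$$
\end{lemma}

The formula $V_k(s)=s^k/k!$ is replaced by an estimate of ratios. For $k\in\mn$ and $s\in\mr$, put $F_k(s):=\int_{-\infty}^sV_{k-1}(x)\,\dd x$.

\begin{lemma}\label{lem:ratio}
Put $b:=\mu c(4+3c)$. If $k\in\mn$ and $s\geq(b+\mu)k$, then $V_{k-1}(s)>0$ and
$$\Big|\frac{F_k(s)}{V_{k-1}(s)}-\frac sk\Big|\leq b,\qquad \Big|\frac{\mu V_k(s)}{V_{k-1}(s)}-\frac sk\Big|\leq b.$$
\end{lemma}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:one}]
(a) Let $G$ be as in Lemma \ref{lem:pair} and put $H(x):=\mu^{-1}\int_x^\infty g$. By \eqref{meansgen} for $g(x+\cdot)$, we have $|G-H|\leq cg$. The function $g(H+cg)$ is admissible and dominates $gG$, and $2m(gH)=H(0)^2$. So Lemma \ref{lem:pair} and \eqref{meansgen} give
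$$\E\Big(\sum_r g(T_r)\Big)^2\leq g(0)G(0)+H(0)^2+4cg(0)H(0)+2c^2g(0)^2.$$
Now insert $H(0)\leq G(0)+cg(0)$ and subtract $G(0)^2$.

(b) We have $\sum_r g(T_r)-M(g)=m(g)-X+Y$, where
$$X:=\sum_r\big(g(S_{r-1})-g(T_r)\big),\qquad Y:=\mu^{-1}\Big(\sum_r\xi_rg(S_{r-1})-\int_0^\infty g(x)\,\dd x\Big).$$
Both $X$ and $Y$ are nonnegative, the second because $\sum_r\xi_rg(S_{r-1})$ is an upper Riemann sum. As $\xi_r$ is independent of $S_{r-1}$, \eqref{meansgen} gives $\E Y\leq cg(0)$. It also gives $\E X\leq 2cg(0)$ and $|m(g)-G(0)|\leq cg(0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
Convolution with $\dd V$ takes $V_k$ to $V_{k+1}$ and $F_k$ to $F_{k+1}$. By \eqref{lorden}, $|\mu V-F_1|\leq\mu cV_0$, and hence
\begin{equation}\label{VF}
|\mu V_k-F_k|\leq\mu cV_{k-1}\quad\text{on }\mr,\quad k\in\mn.
\end{equation}

Put $Q(s):=\int_{[0,\,s]}x\,\dd V(x)=sV(s)-F_2(s)$. By \eqref{lorden}, for $s\geq 0$ the numbers $sV(s)$ and $2F_2(s)$ differ from $s^2/\mu$ by at most $cs$ and $2cs$, respectively. Thus $|Q-F_2|\leq 3cF_1$.

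The measure $\dd V_k$ is the image of the $k$-fold product of $\dd V$ under $(x_1,\ldots,x_k)\mapsto x_1+\ldots+x_k$. By symmetry in the coordinates (the device behind recursions for convolution powers such as De Pril's \cite{DePril}),
$$sV_k(s)-F_{k+1}(s)=\int_{[0,\,s]}x\,\dd V_k(x)=k\int_{[0,\,s]}Q(s-y)\,\dd V_{k-1}(y).$$
Replacing $Q$ by $F_2$ turns the right-hand side into $kF_{k+1}(s)$. Therefore
\begin{equation}\label{sym}
|sV_k(s)-(k+1)F_{k+1}(s)|\leq 3ckF_k(s).
\end{equation}

We now use induction on $k$. For $k=1$ the claim follows from $F_1(s)=s$, $V_0(s)=1$ and \eqref{VF}. Suppose that it holds for $k$, and let $s\geq(b+\mu)(k+1)$. Then $V_k(s)\geq V_{k-1}(s)>0$ by the second inequality of the lemma, so $F_k(s)\leq\mu(1+c)V_k(s)$ by \eqref{VF}. Dividing \eqref{sym} by $(k+1)V_k(s)$ gives
$$\Big|\frac{F_{k+1}(s)}{V_k(s)}-\frac{s}{k+1}\Big|\leq 3\mu c(1+c)=b-\mu c.$$
By \eqref{VF}, replacing $F_{k+1}$ with $\mu V_{k+1}$ changes the ratio by at most $\mu c$.
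\end{proof}

\section{Proofs of Theorem \ref{thm:gen} and Corollary \ref{cor}}\label{sec:gen}

As before, $t:=\log n$, $\lambda:=t/\lfloor j_n\rfloor$ and $j:=\lfloor j_nu\rfloor$ for a fixed $u>0$. We take $n$ large.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
{\sc Step 1: the shape of $V_{j-1}$.} By Lemma \ref{lem:ratio}, $V_{j-1}(s)/F_j(s)=(1+o(1))j/s$ uniformly in $s\geq t/2$. The left-hand side is the derivative of $\log F_j$ almost everywhere. Integration gives $F_j(s)/F_j(t)=(s/t)^{j(1+o(1))}$. Since $j\to\infty$, it follows that
\begin{equation}\label{shape}
\frac{V_{j-1}(s)}{V_{j-1}(t)}=(1+o(1))\Big(\frac st\Big)^{j(1+o(1))}\quad\text{uniformly in }s\geq t/2.
\end{equation}
In particular, $V_{j-1}(t+x)\leq 2e^{x/2}V_{j-1}(t)$ for all $x\geq 0$.

Define the admissible function $g_{n,u}(x):=V_{j-1}(t-x)/V_{j-1}(t)$. By \eqref{shape}, $g_{n,u}(\lambda y)\to e^{-uy}$ for each $y\geq 0$. By Lemma \ref{lem:ratio},
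$$\int_0^\infty g_{n,u}(\lambda y)\,\dd y=\frac{F_j(t)}{\lambda V_{j-1}(t)}\to\frac1u.$$
Scheff\'e's lemma shows that the convergence $g_{n,u}(\lambda y)\to e^{-uy}$ also holds in $L^1(0,\infty)$. Since $0\leq g_{n,u}\leq 1$,
\begin{equation}\label{cov}
\lambda^{-1}m(g_{n,u}g_{n,w})\to\frac{1}{\mu(u+w)},\quad u,w>0.
\end{equation}

\noindent{\sc Step 2: the analogue of Proposition \ref{prop}.} By \eqref{VF}, for $x\geq0$,
$$V_j(t+x)-V_j(t-x)\leq 2(x/\mu+c)V_{j-1}(t+x).$$
Writing $e^{-|t-s|}=\int_{|t-s|}^\infty e^{-x}\dd x$ in Lemma \ref{lem:box} and using Step 1, we get
$$\E|K_n(j)-N_j(t)|\leq\int_0^\infty e^{-x}\big(V_j(t+x)-V_j(t-x)\big)\dd x=O(V_{j-1}(t)).$$
The hypothesis of Lemma \ref{lem:var} holds by Lemma \ref{lem:one}(a). By Lemma \ref{lem:ratio}, $V_{i-1}(t)\leq V_i(t)/2$ for $1\leq i\leq j$, and $V_j(t)V_{j-2}(t)\sim V_{j-1}(t)^2$. Hence
$$\E(N_j(t)-Z_j(t))^2\leq 3AV_j(t)V_{j-2}(t)=O(V_{j-1}(t)^2).$$
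Finally, apply Lemma \ref{lem:one}(b) to $\sum_r g_{n,u}(T_r)=Z_j(t)/V_{j-1}(t)$. Together the three estimates give
$$\E\Big|\frac{K_n(j)-V_j(t)}{V_{j-1}(t)}-M(g_{n,u})\Big|=O(1).$$
It remains to show that $(\lambda^{-1/2}M(g_{n,u}))_{u>0}\fdd(\sigma\mu^{-3/2}R(u))_{u>0}$.

\medskip
\noindent{\sc Step 3: the Gaussian limit.} We use the martingale central limit theorem \cite[Corollary 3.1]{HH}. Let $(X_{n,r})_{r\leq n}$ be square integrable martingale differences with respect to a filtration $(\mathcal G_r)$. Suppose that, in probability, $\sum_{r\leq n}\E(X_{n,r}^2|\mathcal G_{r-1})$ tends to a constant $\tau^2$ and $\sum_{r\leq n}\E(X_{n,r}^2\mathbf 1_{\{|X_{n,r}|>\varepsilon\}}|\mathcal G_{r-1})$ tends to $0$ for every $\varepsilon>0$. Then $\sum_{r\leq n}X_{n,r}$ converges weakly to the centered normal law with variance $\tau^2$.

Fix $u_1,\ldots,u_\ell>0$ and $\alpha_1,\ldots,\alpha_\ell\in\mr$. Put $f_n:=\sum_k\alpha_kg_{n,u_k}$, $a:=\sum_k|\alpha_k|$, $\zeta_r:=1-\xi_r/\mu$ and
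$$X_{n,r}:=\lambda^{-1/2}f_n(S_{r-1})\zeta_r,$$
and let $\mathcal G_r$ be generated by $W_1,\ldots,W_r$. Since $f_n$ vanishes on $(t,\infty)$ and $\mmp\{S_n>t\}\to1$, it does not matter whether the sums run over $r\leq n$ or over all $r$.

Let $g=g_{n,u}g_{n,w}$. By \eqref{meansgen}, $\E|\sum_r g(S_{r-1})-\sum_r g(T_r)|\leq 2c$ and $\E\sum_r g(T_r)=m(g)+O(1)$. By Lemma \ref{lem:one}(a) and \eqref{cov}, $\Var\sum_r g(T_r)=O(\lambda)$. Thus $\lambda^{-1}\sum_r g(S_{r-1})\to(\mu(u+w))^{-1}$ in probability. Expanding $f_n^2$, we conclude that, in probability,
$$\sum_r\E(X_{n,r}^2|\mathcal G_{r-1})=\frac{\sigma^2}{\mu^2\lambda}\sum_r f_n(S_{r-1})^2\to\frac{\sigma^2}{\mu^3}\sum_{k,l}\frac{\alpha_k\alpha_l}{u_k+u_l}.$$
As $|f_n|\leq a$, the Lindeberg sum is at most
$$\lambda^{-1}\sum_r f_n(S_{r-1})^2\cdot\E\big(\zeta_1^2\mathbf 1_{\{a|\zeta_1|>\varepsilon\lambda^{1/2}\}}\big),$$
which tends to $0$ in probability. The martingale central limit theorem and the Cram\'er--Wold device complete the proof.
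\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $j_n^2=o(t)$. Multiplying the ratios in Lemma \ref{lem:ratio} gives, for $k\in\{j-1,j\}$,
$$V_k(t)=\frac{(t/\mu)^k}{k!}\prod_{i=1}^k\big(1+O(i/t)\big)=\frac{(t/\mu)^k}{k!}\big(1+O(j^2/t)\big).$$
The case $k=j-1$ proves (a). The case $k=j$ shows that $V_j(t)-(t/\mu)^j/j!=O(jV_{j-1}(t))$. If $j_n^3=o(t)$, this is $o(\lambda^{1/2}V_{j-1}(t))$, so (b) follows from (a).
\end{proof}

\end{document}
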